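# A short proof of Belgun's theorem on the automorphisms of normal CR 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgun proved that the CR automorphism group of a compact normal CR 3-manifold not covered by $S^3$ is a finite extension of a circle. We give a short, elementary proof, which applies to every manifold other than a lens space. The main step is a Hessian computation at a single point.

## 1. Introduction

Let $M$ be a closed connected 3-manifold. All objects are smooth. A *CR structure* on $M$ is a contact plane field $Q$ with a complex structure $J:Q\to Q$. Let $\operatorname{Aut}(M)$ be the group of diffeomorphisms preserving $Q$ and $J$.

A *CR field* is a vector field $V$ whose flow lies in $\operatorname{Aut}(M)$. Equivalently, for every section $X$ of $Q$,
$$[X,V]\in Q\qquad\text{and}\qquad [JX,V]=J[X,V].$$
The structure is *normal* if it has a CR field $T$ everywhere transverse to $Q$. Such a field is called a *CR Reeb field*. Lens spaces are understood to include $S^3$ but not $S^1\times S^2$.

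**Theorem.** *Let $M$ be a closed connected normal CR 3-manifold with CR Reeb field $T$. Suppose that $M$ is not homeomorphic to a lens space. Then:*

1. *Every CR field is a constant multiple of $T$.*
2. *$\operatorname{Aut}(M)$ is a compact Lie group. Its identity component is a central circle of finite index, generated by $T$.*

Lens spaces are covered by $S^3$, so this contains the main theorem of Belgun [B1, Introduction and Theorem 2], which assumes that $M$ is not covered by $S^3$. In his terminology, part 1 says that the Sasakian structure has no non-trivial deformations of the first type.

The hypothesis is sharp. The diagonal torus of $U(2)$ descends to a 2-torus of automorphisms of the standard normal CR structure on any lens space.

### Previous proofs

Belgun's proof starts from the classification of Vaisman metrics on compact complex surfaces [B0], which shows that a finite cover of $M$ is a circle bundle whose fibres are the Reeb orbits. It uses the Cartan connection to know that $\operatorname{Aut}(M)$ is a Lie group. It then proves a volume comparison lemma and studies the orbits of the group generated by two Reeb fields. Two-dimensional orbits are excluded in three separate cases, and the one-dimensional orbits are shown to be finite in number. A Morse-theoretic argument concludes. The sequel [B2] treats $S^3$ and its quotients.

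A second route uses the Schoen–Webster theorem: a closed strictly pseudoconvex CR manifold other than the standard sphere has compact automorphism group [W, L, S]. See [BGS, §4] for its application to Sasakian manifolds. Together with the structure of compact Lie groups and the classification of toric contact 3-manifolds [Le], it also yields the Theorem. That deduction is short, but the compactness theorem carries the difficulty. Schoen's proof uses subelliptic analysis and the CR Yamabe problem. The geometric approach uses Cartan's curvature invariant and developing maps; see Kloeckner and Minerbe [KM] for a survey and a streamlined proof.

### What is new

The contribution is the proof. It uses no classification of Sasakian manifolds or complex surfaces, no Cartan or Tanaka–Webster connection, no curvature, and no elliptic or subelliptic theory. It does not need to know in advance that $T$ has closed orbits or that $\operatorname{Aut}(M)$ is finite-dimensional.

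The main step is §4. A CR field that does not commute with $T$ leads to a function $u$ and a CR field $W$ with
$$Wu=1-u^2.$$
Differentiating this identity once shows that $W$ vanishes at the extrema of $u$. These points are therefore sinks and sources, and $M$ is a sphere. This computation replaces the volume lemma and the whole orbit analysis in the first route, and the Schoen–Webster theorem in the second.

Several ideas are borrowed, and all are proved here in the form needed. The Lemma in §2 is a pointwise form of [B1, Proposition 1]. The use of an eigenvector of $\operatorname{ad}_T$ to obtain a function with only two critical values comes from the end of Belgun's proof. Section 3 is the standard Morse–Bott argument of K-contact geometry; see Rukimbira [R]. Source–sink dynamics is familiar in this subject from [W].

We use the following textbook facts.

- The isometry group of a closed Riemannian manifold is a compact Lie group acting smoothly (Myers–Steenrod). A Killing field on a connected manifold is determined by its 1-jet at one point.
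- A continuous function on a torus is determined by its Fourier coefficients.
- The Morse–Bott lemma, and the fact that two solid tori glued along their boundaries form a lens space or $S^1\times S^2$.
- The basin of a hyperbolic sink of a flow on a 3-manifold is open and homeomorphic to $\mathbb R^3$.

## 2. Hamiltonians

Let $\eta$ be the 1-form with kernel $Q$ and $\eta(T)=1$. The flow of $T$ preserves $\eta$, so $d\eta(T,\cdot)=0$. After replacing $T$ by $-T$ if necessary, and setting $JT=0$, the tensor
$$g=\eta\otimes\eta+d\eta(\cdot,J\cdot)$$
is a Riemannian metric. The group
$$G=\{\phi\in\operatorname{Aut}(M):\phi^*\eta=\eta\}$$
is a closed subgroup of the isometry group of $g$, hence a compact Lie group. The closure $K$ of the flow of $T$ in $G$ is a torus.

The *Hamiltonian* of a CR field $V$ is the function $u=\eta(V)$. Let $\mathcal H$ be the vector space of these functions. Since $V$ preserves $Q$, the form $\mathcal L_V\eta=du+d\eta(V,\cdot)$ is a multiple of $\eta$. Evaluating it on $T$ and on $Q$ gives
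$$\mathcal L_V\eta=(Tu)\,\eta,\qquad\qquad du(Z)=d\eta(Z,V)\quad\text{for } Z\in Q. \tag{1}$$
As $d\eta$ is nondegenerate on $Q$, the function $u$ determines $V$, and we write $V=V_u$. In particular $V_1=T$, and $V_u(p)=u(p)T_p$ at every critical point $p$ of $u$. Part 1 of the Theorem says that $\mathcal H$ consists of the constants.

The CR fields form a Lie algebra. Differentiating $u=\eta(V_u)$ along $V_w$ and using (1), we get
$$\eta([V_w,V_u])=V_wu-u\,Tw,\qquad\text{and in particular}\qquad [T,V_u]=V_{Tu}. \tag{2}$$

**Lemma.** *Let $p$ be a critical point of $u\in\mathcal H$, let $H$ be the Hessian of $u$ at $p$, and put $Y=V_u-u(p)T$. For sections $X,Z$ of $Q$ we have, at $p$,*
$$H(X,Z)=d\eta(Z,[X,Y]),\qquad\qquad H(JX,JZ)=H(X,Z).$$

*Proof.* By (1), $Zu=d\eta(Z,Y)$. Differentiate along $X$ and use $Y(p)=0$ to obtain the first formula. The second follows because $[JX,Y]=J[X,Y]$ and $d\eta|_Q$ is $J$-invariant. ∎

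## 3. CR fields that commute with $T$

**Proposition 1.** *If some nonconstant $u\in\mathcal H$ satisfies $Tu=0$, then $M$ is a lens space.*

*Proof.* Let $p$ be a critical point of $u$, and let $Y$ and $H$ be as in the Lemma. By (1), $Y$ preserves $\eta$, so it is a Killing field. It vanishes at $p$, but not identically, since $u$ is nonconstant. Its linearization $X\mapsto[X,Y]_p$ is therefore nonzero. As $[T,Y]=0$ by (2), the linearization is nonzero on $Q_p$. By the Lemma, $H|_{Q_p}$ is a nonzero $J$-invariant symmetric form on a plane. Hence it is definite.

In a flow box for $T$ around $p$, the function $u$ thus depends only on the two transverse coordinates and has a nondegenerate extremum in them. So the critical set of $u$ is a finite union of closed orbits of $T$, each a Morse–Bott local maximum or minimum.

The complement of the minimum circles is connected. It is the disjoint union of the open basins of the maximum circles for the flow of $\operatorname{grad}u$. Hence there is exactly one maximum circle, and likewise exactly one minimum circle. Since $M$ is oriented by $\eta\wedge d\eta$, a regular level of $u$ splits $M$ into two solid tori with these circles as cores.

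It remains to exclude $S^1\times S^2$. By averaging over $K$, any class in $H^1(M;\mathbb R)$ is represented by a $K$-invariant closed form $\beta$. The function $\beta(T)$ is constant, because its differential is $\mathcal L_T\beta=0$. By Stokes' theorem,
$$0=\int_M\beta\wedge d\eta=\beta(T)\int_M\eta\wedge d\eta .$$
So $\beta$ vanishes along the cores. A core generates $\pi_1(M)$, so $\beta$ is exact. Thus $H^1(M;\mathbb R)=0$. ∎

## 4. CR fields that do not commute with $T$

**Proposition 2.** *If $M$ is not homeomorphic to a lens space, then $Tf=0$ for every $f\in\mathcal H$.*

*Proof.* Suppose that $f\in\mathcal H$ and $Tf\not\equiv0$. We show that $M$ is homeomorphic to $S^3$, which is a contradiction.

**Step 1: an eigenfunction.** For a character $\chi$ of $K$, put
$$f_\chi(x)=\int_K\overline{\chi(k)}\,f(kx)\,dk .$$
The real and imaginary parts of $f_\chi$ lie in $\mathcal H$. Indeed, they are the Hamiltonians of the real and imaginary parts of $\int_K\overline{\chi(k)}\,k^*V_f\,dk$, and the equations defining CR fields are linear.

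For some $x$ the function $k\mapsto f(kx)$ is nonconstant, so $f_\chi\not\equiv0$ for some $\chi\ne1$. We have $f_\chi(kx)=\chi(k)f_\chi(x)$, and the flow of $T$ is dense in $K$. Hence $Tf_\chi=i\lambda f_\chi$ with $\lambda$ real and nonzero. Taking the real or imaginary part gives a nonzero $u\in\mathcal H$ with
$$T(Tu)=-\lambda^2u .$$
In particular, $u$ is nonconstant.

**Step 2: the identity $Wu=1-u^2$.** Put $w=\lambda^{-2}Tu$ and $W=V_w$, so that $Tw=-u$. By (2),
$$[T,V_u]=\lambda^2W,\qquad [T,W]=-V_u .$$
By the Jacobi identity, $[W,V_u]$ commutes with $T$. By (2), its Hamiltonian is $h=Wu+u^2$, and $Th=0$. Proposition 1 shows that $h$ is constant.

At every critical point of $u$ we have $u^2=h$. As $u$ is nonconstant, it follows that $h>0$ and that the maximum and minimum of $u$ are $\pm\sqrt h$. Divide $u$, and with it $w$ and $W$, by $\sqrt h$. Using (1) for the last equation, we obtain
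$$\max u=1,\qquad \min u=-1,\qquad Wu=1-u^2,\qquad \mathcal L_W\eta=-u\,\eta. \tag{3}$$

**Step 3: $W$ vanishes where $u=\pm1$.** Let $u(p)=\pm1$. Then $p$ is an extremum of $u$, so the Hessian $H$ of $u$ at $p$ is semidefinite on all of $T_pM$. Also $\eta(W_p)=\lambda^{-2}(Tu)(p)=0$, so $W_p\in Q_p$. By the Lemma and (3), at $p$,
$$H(JW,JW)=H(W,W)=W(Wu)=-2u\,Wu=0 .$$
A null vector of a semidefinite form lies in its kernel. Therefore, by (1) applied to $w$, at $p$,
$$0=H(JW,T)=(JW)(Tu)=\lambda^2\,dw(JW)=\lambda^2\,d\eta(JW,W)=-\lambda^2\,g(W,W).$$
Hence $W_p=0$.

**Step 4: one sink and one source.** Let $\psi_t$ be the flow of $W$, and let $u(p)=\pm1$. The form $\psi_t^*\eta$ is a function times $\eta$. By (3), the value of this function at the fixed point $p$ is $e^{-u(p)t}$. Then $\psi_t$ multiplies $d\eta|_{Q_p}$ by the same factor. Since $\psi_t$ preserves $J$, it also multiplies $g|_{Q_p}$ by that factor. So the eigenvalues of $d_p\psi_t$ have modulus
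$$e^{-u(p)t/2}\ \text{ on } Q_p,\qquad\qquad e^{-u(p)t}\ \text{ on } T_pM/Q_p .$$
Thus $p$ is a hyperbolic sink if $u(p)=1$, and a hyperbolic source if $u(p)=-1$. Hyperbolic zeros are isolated, so the compact sets $\{u=1\}$ and $\{u=-1\}$ are finite.

Along an orbit of $W$ we have $\dot u=1-u^2$. So $u\to1$ along every forward orbit in $\{u>-1\}$. Such an orbit accumulates at a sink, and hence converges to it. The set $\{u>-1\}$ is therefore the disjoint union of the open basins of the sinks. This set is connected, because its complement is finite. Hence there is exactly one sink. Reversing time shows that there is exactly one source $q$.

Now $M\setminus\{q\}$ is the basin of the sink, so it is homeomorphic to $\mathbb R^3$. Its one-point compactification $M$ is homeomorphic to $S^3$. ∎

## 5. Proof of the Theorem

By Proposition 2, every element of $\mathcal H$ is $T$-invariant. By Proposition 1, it is constant. This proves part 1.

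Let $\phi\in\operatorname{Aut}(M)$. Then $\phi^*T$ is a CR field, hence a constant multiple of $T$. So $\phi^*\eta=c\,\eta$ for a constant $c$. For $X\in Q$ we have
$$d\eta(\phi_*X,J\phi_*X)=c\,d\eta(X,JX),$$
so $c>0$. Integrating $\phi^*(\eta\wedge d\eta)=c^2\,\eta\wedge d\eta$ over $M$ gives $c=1$.

Thus $\operatorname{Aut}(M)=G$ is a compact Lie group. By part 1 its Lie algebra is $\mathbb RT$. Its identity component is therefore a circle generated by $T$, and it has finite index by compactness. This circle is central, because every element of $G$ preserves $\eta$ and hence its Reeb field $T$. This proves part 2. ∎

**Remark.** The situation (3) does occur on the standard sphere $\{|z|^2+|\zeta|^2=1\}\subset\mathbb C^2$. Let $T$ generate the flow $(e^{2it}z,e^{it}\zeta)$, and let $u=2\operatorname{Re}z/(1+|z|^2)$. Then $\lambda=2$, and $W$ is the field
$$\dot z=\tfrac12(1-z^2),\qquad \dot\zeta=-\tfrac12z\zeta .$$
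Its sink is $(1,0)$ and its source is $(-1,0)$.
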